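\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\abs}{\mathrm{abs}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\MV}{\mathcal{MV}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\p}{\partial}

\begin{document}

\title{A unipotent conjugation of the de Rham complex and\\
the gluing formula for analytic torsions}
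\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short analytic proof of the Br\"uning--Ma gluing formula
for the analytic torsion of an arbitrary flat vector bundle. We show that the
$L^2$ de Rham complex of $M=M_1\cup_Y M_2$ is conjugate, by a bounded unipotent
operator, to the sum of the absolute complex of $M_1$ and the relative complex
of $M_2$, with the connecting homomorphism added to the differential. The
gluing formula thus becomes a change of inner product on one fixed complex. No
small eigenvalues occur and no degenerate limit is taken. The constant $\log2$
is the integral of a transmission coefficient.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}
Ray and Singer \cite{RS} defined analytic torsion as a spectral counterpart of
Reidemeister torsion. Cheeger \cite{Ch} and M\"uller \cite{Mu78} proved that
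the two agree for unitary flat bundles. The comparison was extended to
unimodular bundles by M\"uller \cite{Mu93}, and to all flat bundles by Bismut
and Zhang \cite{BZ}.

The gluing formula describes how analytic torsion changes when a manifold is
cut along a hypersurface. One group of proofs goes through a comparison with
combinatorial torsion. It includes those of L\"uck \cite{Lu},
Burghelea--Friedlander--Kappeler \cite{BFK}, and Br\"uning--Ma \cite{BM13}, who
obtained the formula for arbitrary flat bundles and arbitrary metrics.

The direct analytic proofs let the Laplacian degenerate until the two pieces
decouple. Vishik \cite{Vi} moves a transmission condition on the hypersurface.
Lesch \cite{Le} shortened this argument considerably, and extended it to
non-unitary bundles and singular spaces. Puchol, Zhang and Zhu \cite{PZZ}
stretch a collar and use scattering theory; see also Hassell \cite{Ha}. Yan
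\cite{Yan} uses a Witten deformation by non-Morse functions. In each case some
nonzero eigenvalues may tend to zero, and their contribution has to be matched
with the torsion of the Mayer--Vietoris sequence.

The proof given here has no degeneration. It is closest to the proofs of Vishik
and Lesch, with which it is compared in \S\ref{compare}.

\subsection{The gluing formula}
Let $(M,g^{TM})$ be a closed Riemannian manifold of dimension $m$, and let
$Y$ be a hypersurface with $M=M_1\cup_YM_2$. Let $(F,\nabla^F)$ be a flat complex
vector bundle on $M$ with an arbitrary Hermitian metric $h^F$.

Given a complex with Laplacian $\Delta$, write $\Delta'^{-z}$ for the operator
that equals $\Delta^{-z}$ on $(\ker\Delta)^\perp$ and $0$ on $\ker\Delta$. Let
$N$ be multiplication by the degree, and put $\Tr_s=\Tr((-1)^N\,\cdot\,)$. The
zeta function and the torsion of the complex are
\begin{equation}\label{zeta}
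\zeta(z)=-\Tr_s\big(N\Delta'^{-z}\big)\quad(\Re z\gg0),
\qquad \T=e^{\zeta'(0)/2},
\end{equation}
provided $\zeta$ extends meromorphically to $\mathbb C$ and is regular at $0$.
This applies to the de Rham complex of $(M,F)$, to that of $M_1$ with absolute
boundary conditions, and to that of $M_2$ with relative boundary conditions.
Call their torsions $\T_M$, $\T_1$ and $\T_2$. It also applies to the
Mayer--Vietoris sequence
\begin{equation}\label{mv}
\MV:\quad\cdots\to H^k_{\rel}(M_2;F)\to H^k(M;F)\to H^k_{\abs}(M_1;F)
\xrightarrow{\ \p\ }\cdots,
\end{equation}
where the displayed terms have degrees $3k$, $3k+1$, $3k+2$ and carry the
$L^2$-metrics of harmonic forms.

\begin{thm}[Br\"uning--Ma \cite{BM13}]\label{main}
We have
\begin{align*}
&\log\T_M-\log\T_1-\log\T_2-\log\T(\MV)\\
&\qquad=\frac12\chi(Y)\rank(F)\log2+(-1)^m\rank(F)\int_YB(g^{TM}).
\end{align*}
Here $B(g^{TM})$ is the secondary characteristic form of \cite{BM06} for $Y$
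regarded as the boundary of $M_2$. It vanishes if $Y$ is totally geodesic.
\end{thm}

\begin{rem}
The sign in \eqref{zeta} is that of \cite{BZ,PZZ}. It is also the sign used in
the computations of \cite[\S8]{Yan}, although the definition displayed in
\cite{Yan} omits it. For example, take a circle cut into arcs of lengths $l_1$
and $l_2$, with $F=\mathbb C$. Then $\T_M=(l_1+l_2)^{-1}$, $\T_i=(2l_i)^{-1/2}$
and $\T(\MV)=\sqrt{l_1l_2}/(l_1+l_2)$, so both sides equal $\log2$.
\end{rem}

\begin{rem}
As in \cite{BM13,Yan}, the passage from product-type metrics to general ones is
made with the anomaly formula (Theorem \ref{anomaly}), which is where $B$ comes
from. The product-type case does not use that formula. Its geometric inputs are
Hodge theory, Weyl's law and the local heat expansion \cite{Gi}, and finite
propagation speed on a closed manifold \cite{Cf}.
\end{rem}

\subsection{Main ideas}
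Assume that the metrics are of product type near $Y$. By Hodge theory, the
connecting map $\p$ in \eqref{mv} is a finite rank operator from forms on $M_1$
to forms on $M_2$. Consider the differential
\[
d_0=(d_{\abs}\oplus d_{\rel})+\p .
\]
Its torsion splits by inspection, so it satisfies the gluing formula with zero
on the right-hand side.

We construct a bounded operator $K$ with $K^2=0$ such that the de Rham
differential of $M$ is $(1+K)d_0(1-K)$. The complexes
\[
d_u=(1+uK)\,d_0\,(1-uK),\qquad0\le u\le1,
\]
are all isomorphic, and their nonzero eigenvalues are bounded away from zero.
By a variation formula of Ray--Singer type, the left-hand side of Theorem
\ref{main} is the limit as $t\to0$ of $\int_0^1\Tr_s(Ke^{-t\Delta_u})\,du$.

\subsubsection{The small-time limit}
Since $K$ maps forms on $M_1$ to forms on $M_2$, this supertrace sees only the
part of the heat operator that crosses $Y$. Up to a negligible error, a wave
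crossing $Y$ is multiplied by $2u/(1+u^2)$. This reduces the computation to
$u=1$, that is, to the closed manifold $M$. There the Lefschetz formula gives
$\frac12\chi(Y)\rank(F)$. Finally, $\int_0^1 2u/(1+u^2)\,du=\log2$.

\subsubsection{Comparison with moving boundary conditions}\label{compare}
The domain of $d_u$ turns out to be Vishik's \cite{Vi}: the tangential boundary
value from $M_2$ is $u$ times the one from $M_1$. On this domain Vishik and
Lesch use the differential $d$, whose cohomology jumps at $u=0$ unless $\p=0$.
Our differential is $d+(1-u)\p$. This finite rank correction, which makes the
family a conjugation on the \emph{closed} interval $[0,1]$, is the new point of
the paper.

It removes the separate analysis at the split end of the family, together with
the small eigenvalues. It also lets us work throughout with the bounded partial
inverses of $d_u$. So we need neither a gauge transformation to a fixed domain
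nor heat expansions for the intermediate operators (compare
\cite[\S\S3, 5]{Le}). In fact, the torsion of $d_u$ is never defined for
$0<u<1$.

The remaining ingredients are adapted from known ones. In finite dimensions our
splitting is standard homological algebra and gives Milnor's additivity theorem
\cite{Mi}; triangular conjugations serve a similar purpose in \cite[\S1]{BFK}.
The variation formula goes back to \cite{RS}, and a version for operators with
constant domain is \cite[Proposition 2.4]{Le}. The transmission formula is
d'Alembert's method of images. Reflection in $Y$ is also what drives the local
computations in \cite{Vi,Le}.

\subsection{Organization}
Section \ref{prelim} fixes notation and collects standard facts. In
\S\ref{key} we state three intermediate results and deduce Theorem \ref{main}.
They are proved in \S\ref{ssplit}, \S\ref{svar} and \S\ref{slocal}.

\section{Preliminaries}\label{prelim}

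\subsection{Conventions}
The metrics are of \emph{product type} if $Y$ has a collar $(-a,a)\times Y$ on
which $g^{TM}=ds^2+g^{TY}$ and $(F,\nabla^F,h^F)$ is pulled back from $Y$. We
assume this everywhere except in Theorem \ref{anomaly} and in the second half
of the proof of Theorem \ref{main}. The side $s\le0$ belongs to $M_1$. Let
$\sigma$ be the pull-back by $(s,y)\mapsto(-s,y)$. It commutes with the de Rham
differential $d$ and with its formal adjoint $\delta$.

The trace norm is written $\|\cdot\|_1$. The constants $C$ and $c$ in estimates
do not depend on $u\in[0,1]$.

\subsection{A brief review of Hodge theory}
A \emph{complex} is a closed, densely defined operator $b$ of degree one on a
finitely graded Hilbert space, with $\im b\subset\ker b$; see \cite{BL}. The
operator $D=b+b^*$ is self-adjoint, and $\Delta=D^2$. We call $b$
\emph{summable} if $(1+\Delta)^{-n}$ is of trace class for some $n$. The space
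is then the orthogonal sum
\[
\ker\Delta\oplus\im b\oplus(\ker b)^\perp ,
\]
and $\ker\Delta$ represents the cohomology $H(b)$.

The \emph{partial inverse} $G$ of $b$ is the inverse of
$b:(\ker b)^\perp\cap\Dom b\to\im b$, extended by zero on $(\im b)^\perp$. A
complex is summable if and only if $\im b$ is closed, $\dim H(b)<\infty$ and $G$
lies in a Schatten class. The operators $GG^*$ and $G^*G$ are the inverses of
$\Delta$ on $(\ker b)^\perp$ and on $\im b$. They have the same nonzero
eigenvalues, in degrees $k$ and $k+1$ respectively. Hence
\begin{equation}\label{zetaG}
\Delta'^{-z}=(GG^*)^z+(G^*G)^z,\qquad\zeta(z)=\Tr_s\big((GG^*)^z\big).
\end{equation}

The next lemma is the heat form of the Lefschetz formula; compare \cite{AB}.
For $Q=1$ it is the McKean--Singer formula.

\begin{lem}\label{lef}
Let $b$ be summable. If $Q$ is bounded of degree zero, preserves $\Dom b$ and
commutes with $b$, then $\Tr_s(Qe^{-t\Delta})=\Tr_s(Q|_{H(b)})$ for all $t>0$.
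\end{lem}

\begin{proof}
The space $(\ker\Delta)^\perp$ has an orthonormal eigenbasis made of pairs
$\alpha,\beta$ in adjacent degrees, with $b\alpha=\lambda\beta$,
$b^*\beta=\lambda\alpha$ and $\lambda>0$. Each pair contributes zero, because
$(Q\beta,\beta)=\lambda^{-1}(bQ\alpha,\beta)=(Q\alpha,\alpha)$.
\end{proof}

\subsection{The three de Rham complexes}
Let $\sL_i$ be the space of $F$-valued $L^2$-forms on $M_i$. The space of
$L^2$-forms on $M$ is $\sL=\sL_1\oplus\sL_2$. We write $\Pi_i$ for the two
projections, and $\omega_i=\Pi_i\omega$. The unadorned symbols $d$ and $\delta$
act separately in the interiors of $M_1$ and $M_2$, in the sense of
distributions. Put
\[
\sD_i=\{\omega\in\sL_i:d\omega\in\sL_i\}.
\]

On the collar, write $\omega\in\sD_i$ as $\alpha(s)+ds\wedge\beta(s)$. Then
\[
d\omega=d_Y\alpha+ds\wedge(\p_s\alpha-d_Y\beta),
\]
so $\p_s\alpha$ is square integrable with values in the Sobolev space
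$H^{-1}(Y)$. Thus $\alpha$ is absolutely continuous with values in $H^{-1}(Y)$,
and has a boundary value $\gamma\omega=\alpha(0)$. The same formula shows that
$\gamma d=d_Y\gamma$.

For $\eta$ smooth up to $Y$, put $\nu\eta=(i_{\p/\p s}\eta)|_Y$. Let
$\omega\in\sD_1\oplus\sD_2$, and let $\eta$ be smooth on each $M_i$. Integration
by parts in $s$ gives
\begin{equation}\label{green}
(d\omega,\eta)-(\omega,\delta\eta)
=(\gamma\omega_1,\nu\eta_1)_Y-(\gamma\omega_2,\nu\eta_2)_Y .
\end{equation}

Define $d_M$, $d_{\abs}$ and $d_{\rel}$ by restricting $d$ to
\[
\{\omega\in\sD_1\oplus\sD_2:\gamma\omega_1=\gamma\omega_2\},\qquad
\sD_1,\qquad\{\omega\in\sD_2:\gamma\omega=0\}
\]
respectively. By \eqref{green}, the first space consists of the forms whose
distributional differential on $M$ is in $L^2$. So $d_M$ is the usual de Rham
complex of $M$. Applying this to the doubles of $M_1$ and $M_2$, we see that
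$d_{\abs}$ and $d_{\rel}$ are the even and the odd part of the de Rham complex
of the respective double. They are therefore summable, and their Laplacians are
the usual absolute and relative ones. Let $\cH_1$ and $\cH_2$ be their spaces of
harmonic forms, and let $P_{\rel}$ be the orthogonal projection of $\sL$ onto
$\cH_2$.

Fix $\phi\in C_c^\infty([0,a))$ equal to $1$ near $0$, and define
$E:\sL_1\to\sL_2$ by $E\omega=\phi(s)\,\sigma\omega$. Then $E\sD_1\subset\sD_2$,
and on $\sD_1$ we have
\begin{equation}\label{E}
\gamma E\omega=\gamma\omega,\qquad dE\omega=Ed\omega+d\phi\wedge\sigma\omega .
\end{equation}
So inclusion and restriction form a short exact sequence
\begin{equation}\label{ses}
0\to\Dom d_{\rel}\to\Dom d_M\to\Dom d_{\abs}\to0,
\end{equation}
whose cohomology sequence is \eqref{mv}. On harmonic forms, the connecting map is
\begin{equation}\label{conn}
\p h=P_{\rel}\,dEh,\qquad h\in\cH_1 .
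\end{equation}
We extend $\p$ to $\sL$ by zero on $\cH_1^\perp$.

\subsection{Analytic torsion and Ray--Singer metrics}
For a summable complex $b$, the harmonic forms induce a norm $|\cdot|$ on the
line $\det H(b)=\bigotimes_k(\det H^k(b))^{(-1)^k}$. When $\T(b)$ is defined,
the \emph{Ray--Singer metric} is $\|\cdot\|^{\RS}=\T(b)\,|\cdot|$.

For a finite-dimensional complex $(V,v)$, formula \eqref{zetaG} gives
\begin{equation}\label{fd}
\T(V)=\prod_j\Det(v_j)^{(-1)^{j+1}},
\end{equation}
where $\Det(v_j)$ is the product of the nonzero singular values of
$v_j:V^j\to V^{j+1}$. Suppose that $V$ is exact. Let $e_j$ be the wedge product
of a basis of a complement of $\ker v_j$. Then
$|ve_{j-1}\wedge e_j|=|ve_{j-1}|\,|ve_j|/\Det(v_j)$. So $\T(V)$ is the norm of
$\bigotimes_j(ve_{j-1}\wedge e_j)^{(-1)^j}$, an element chosen without reference
to the metrics (compare \cite[Proposition 1.5]{BGS}).

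Apply this to \eqref{mv}. Fix nonzero elements $\mu$, $\mu_1$, $\mu_2$ of the
determinant lines of $H(M;F)$, $H_{\abs}(M_1;F)$, $H_{\rel}(M_2;F)$. For any
inner products on these cohomology groups,
\begin{equation}\label{mvnorm}
\T(\MV)=c_0\,\frac{|\mu_1|\,|\mu_2|}{|\mu|},
\end{equation}
where $c_0>0$ does not depend on the inner products.

For general metrics we use the anomaly formula of \cite[Theorem 0.1]{BZ},
\cite[Theorem 0.1]{BM06} and \cite[Theorem 3.4]{BM13}, in the following form.

\begin{thm}[Bismut--Zhang, Br\"uning--Ma]\label{anomaly}
Let $X$ be a compact $m$-manifold, possibly with boundary, with a flat bundle
$F$. Let $(g,h)$ and $(g',h')$ be two pairs of metrics on $TX$ and $F$. Put
$\varepsilon=1$ for absolute and $\varepsilon=-1$ for relative boundary
conditions. Then
\[
2\log\frac{\|\cdot\|^{\RS}_{g,h}}{\|\cdot\|^{\RS}_{g',h'}}
=\int_XA+\varepsilon^m\int_{\p X}A_b
+\varepsilon^{m+1}\rank(F)\int_{\p X}\big(B(g)-B(g')\big).
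\]
The density $A$ is determined locally by $\nabla^F$ and the metrics. The
densities $A_b$ and $B$ are determined locally by these data and the inward
normal, and are multiplied by $(-1)^{m-1}$ when the normal is reversed. The
density $B(g)$ vanishes if $\p X$ is totally geodesic for $g$.
\end{thm}

Here $A$ is made from the Euler form times $\log(\det h/\det h')$, and from the
transgressed Euler form times $\Tr(h^{-1}\nabla^Fh)$. The density $A_b$ is made
in the same way from the Gauss--Bonnet--Chern boundary form. The sign
$(-1)^{m-1}$ can be read off from the definitions in \cite[\S1]{BM06}. Each
boundary form is a Berezin integral in $m-1$ odd variables. The curvature is
quadratic in these variables and independent of the side. The second
fundamental form is linear in them and changes sign with the normal.

\section{Three Key Intermediate Results}\label{key}
On $\sL$ we consider the complex
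\[
d_0=(d_{\abs}\oplus d_{\rel})+\p .
\]
It is the orthogonal sum of the finite-dimensional complex
$(\cH_1\oplus\cH_2,\p)$ and the restriction of $d_{\abs}\oplus d_{\rel}$ to
$(\cH_1\oplus\cH_2)^\perp$. So it is summable, and
\begin{equation}\label{T0}
\T(d_0)=\T_1\,\T_2\,\T(\cH_1\oplus\cH_2,\p).
\end{equation}

\begin{thm}[Splitting]\label{split}
There is a bounded operator $K=\Pi_2K\Pi_1$ of degree zero such that the
complexes $d_u=(1+uK)d_0(1-uK)$, $u\in[0,1]$, are given by
\begin{equation}\label{du}
\Dom d_u=\{\omega\in\sD_1\oplus\sD_2:\gamma\omega_2=u\,\gamma\omega_1\},
\qquad d_u=d+(1-u)\p .
\end{equation}
In particular, $d_1=d_M$.
\end{thm}

Since $K^2=0$, we have $1+uK=e^{uK}$. We write $D_u$, $\Delta_u$, $G_u$ and
$\zeta_u$ for the objects attached to $d_u$.

\begin{thm}[Variation formula]\label{var}
Let $d_0$ be any summable complex, let $K$ be any bounded operator of degree
zero, and put $d_u=e^{uK}d_0e^{-uK}$.
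\begin{enumerate}
\item[(1)] For some integer $n_0\ge1$, the trace $\Tr(1+\Delta_u)^{-n_0}$ is
bounded for $u\in[0,1]$.
\item[(2)] Suppose that $\T(d_0)$ and $\T(d_1)$ are defined, and let
$0\ne\mu\in\det H(d_0)$. Then
\[
\log\frac{\|e^K\mu\|^{\RS}_{d_1}}{\|\mu\|^{\RS}_{d_0}}
=\lim_{t\to0}\int_0^1\Re\Tr_s\big(Ke^{-t\Delta_u}\big)\,du
\]
whenever the limit exists and is finite.
\end{enumerate}
\end{thm}

\begin{thm}[Small-time limit]\label{local}
For the family of Theorem \ref{split}, uniformly in $u\in[0,1]$,
\[
\lim_{t\to0}\Tr_s\big(Ke^{-t\Delta_u}\big)=\frac{u}{1+u^2}\,\chi(Y)\rank(F).
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Write $(g,h)=(g^{TM},h^F)$, and let $\Theta(g,h)$ be the left-hand side of the
formula.

\emph{Product-type metrics.} Let $\MV_0$ be the cohomology sequence of
\begin{equation}\label{ses0}
0\to\Dom d_{\rel}\to\Dom d_0\to\Dom d_{\abs}\to0 .
\end{equation}
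Its connecting map is $\p$. Its other maps are partial isometries, because
\[
\ker\Delta_0=(\cH_1\cap\ker\p)\oplus\big(\cH_2\cap(\im\p)^\perp\big).
\]
Since $3k+2\equiv k\pmod2$, formula \eqref{fd} gives
$\T(\MV_0)=\T(\cH_1\oplus\cH_2,\p)$. By \eqref{T0},
$\T(d_0)=\T_1\T_2\T(\MV_0)$.

By Theorem \ref{split}, $e^K=1+K$ is an isomorphism from \eqref{ses0} to
\eqref{ses} which is the identity on the two outer terms. So $\MV_0$ is the
sequence $\MV$ with other inner products on the groups $H^k(M;F)$. By
\eqref{mvnorm}, $\T(\MV)/\T(\MV_0)=|\mu|/|e^K\mu|$ for $0\ne\mu\in\det H(d_0)$.
Theorems \ref{var} and \ref{local} now give
\begin{align*}
\Theta(g,h)=\log\frac{\T(d_1)\,|e^K\mu|}{\T(d_0)\,|\mu|}
&=\chi(Y)\rank(F)\int_0^1\frac{u\,du}{1+u^2}\\
&=\frac12\chi(Y)\rank(F)\log2 .
\end{align*}

\emph{General metrics.} On a collar of $Y$, parallel transport identifies
$(F,\nabla^F)$ with a pull-back from $Y$. So there is a product-type pair
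$(g',h')$, and $B(g')=0$. By \eqref{mvnorm},
\[
\Theta=\log\|\mu\|^{\RS}-\log\|\mu_1\|^{\RS}-\log\|\mu_2\|^{\RS}-\log c_0
\]
for both pairs, with the same $\mu,\mu_1,\mu_2,c_0$. Apply Theorem
\ref{anomaly} to $M$, $M_1$ and $M_2$. The integrals of $A$ cancel. Let $A_b$
and $B$ be computed from the side of $M_2$. Then $M_1$ contributes the boundary
term $(-1)^{m-1}\int_Y(A_b+\rank(F)B(g))$, and $M_2$ contributes
$(-1)^{m}\int_Y(A_b-\rank(F)B(g))$. Subtracting both, we get
\[
2\Theta(g,h)-2\Theta(g',h')=2(-1)^m\rank(F)\int_YB(g).\qedhere
\]
\end{proof}

\section{Splitting the de Rham Complex}\label{ssplit}

\begin{proof}[Proof of Theorem \ref{split}]
We construct a bounded $K:\sL_1\to\sL_2$ of degree zero such that
\begin{equation}\label{K}
K\sD_1\subset\sD_2,\qquad\text{and}\qquad
\gamma K=\gamma,\quad dK-Kd=\p\quad\text{on }\sD_1 .
\end{equation}
Let $\mathscr C=\sD_1\cap(\ker d_{\abs})^\perp$, so that
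$\sD_1=\mathscr C\oplus\im d_{\abs}\oplus\cH_1$. We define $K$ on each summand of
the Hodge decomposition of $\sL_1$.
\begin{itemize}
\item On $(\ker d_{\abs})^\perp$, put $K=E$.
\item On $\im d_{\abs}$, put $K(d\alpha)=dE\alpha$ for $\alpha\in\mathscr C$.
This is bounded by \eqref{E}, since $\|\alpha\|\le C\|d\alpha\|$. The form
$dE\alpha$ is closed, and $\gamma dE\alpha=d_Y\gamma\alpha=\gamma d\alpha$. So
\eqref{K} holds on $\mathscr C\oplus\im d_{\abs}$, where $\p=0$.
\item For $h\in\cH_1$, the form $dEh=d\phi\wedge\sigma h$ is closed and vanishes
near $Y$. By \eqref{conn}, its Hodge decomposition is $dEh=\p h+d\eta$, with a
unique $\eta\in\Dom d_{\rel}\cap(\ker d_{\rel})^\perp$. Put $Kh=Eh-\eta$. Then
$\gamma Kh=\gamma h$ and $dKh=\p h$.
\end{itemize}
Extend $K$ by zero on $\sL_2$.

A form $\omega$ lies in $\Dom d_u$ exactly when $\omega_1\in\sD_1$ and
$\omega_2-uK\omega_1\in\Dom d_{\rel}$. By \eqref{K}, this is the domain in
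\eqref{du}. For such $\omega$,
\begin{align*}
d_u\omega&=\big(d\omega_1,\ d(\omega_2-uK\omega_1)+\p\omega_1+uKd\omega_1\big)\\
&=\big(d\omega_1,\ d\omega_2+(1-u)\p\omega_1\big).\qedhere
\end{align*}
\end{proof}

\section{The Variation Formula}\label{svar}
The domain of $\Delta_u$ may move with $u$, so we differentiate the bounded
operator $G_u$ instead.

\begin{proof}[Proof of Theorem \ref{var}]
(1) The operator $e^{uK}$ maps $\ker d_0$ onto $\ker d_u$, and $\im d_0$ onto
$\im d_u$. If $j_u$ is its restriction to a closed subspace, the orthogonal
projection onto $\im j_u$ is $j_u(j_u^*j_u)^{-1}j_u^*$. Hence the orthogonal
projections $p_u$, $q_u$ and $P_u=1-p_u-q_u$ onto $(\ker d_u)^\perp$, $\im d_u$
and $\ker\Delta_u$ are norm-smooth in $u$. The definition of the partial inverse
gives
\begin{equation}\label{Gu}
G_u=p_u\,e^{(u-v)K}\,G_v\,e^{(v-u)K}\,q_u .
\end{equation}
Choose an integer $n_0\ge1$ such that $G_0$ is in the Schatten class of order
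$2n_0$. Taking $v=0$ shows that $u\mapsto G_u$ is smooth with values in that
class. By \eqref{zetaG},
\begin{equation}\label{unif}
\Tr\Delta_u'^{-n_0}\le C .
\end{equation}
Since $P_u$ has constant finite rank, (1) follows. Note that \eqref{unif} also
bounds the nonzero eigenvalues of $\Delta_u$ below by some $c>0$.

(2) Put $S=(K+K^*)/2$. Any smooth family of projections satisfies
$p\dot pp=0$, and we have $G=pGq$. So differentiating \eqref{Gu} at $u=v$ gives
\[
p\,\dot G\,q=p\,(KG-GK)\,q .
\]
Let $n\ge n_0$ be an integer. Using \eqref{zetaG}, the product rule, and the fact
that $G$ is odd, we find
\begin{align*}
\frac{d}{du}\zeta_u(n)
&=2n\Re\Tr_s\big((KG-GK)\,G^*(GG^*)^{n-1}\big)\\
&=2n\Re\Tr_s\big(K(GG^*)^n+K(G^*G)^n\big)
=2n\Tr_s\big(S\Delta_u'^{-n}\big).
\end{align*}
Thus the identity
\begin{equation}\label{zvar}
\frac{\zeta_1(z)-\zeta_0(z)}{2z}=\int_0^1\Tr_s\big(S\Delta_u'^{-z}\big)\,du
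\end{equation}
holds at all integers $z\ge n_0$. After multiplication by $c^z$, both sides are
bounded and holomorphic on $\Re z>n_0$, by \eqref{unif}. A bounded holomorphic
function on a right half-plane that vanishes at all large integers is zero,
since these zeros violate the Blaschke condition \cite[Theorem 15.23]{Ru}. So
\eqref{zvar} holds for all $\Re z>n_0$. By the Mellin transform,
\begin{equation}\label{mellin}
\frac{\zeta_1(z)-\zeta_0(z)}{2z}=\frac1{\Gamma(z)}\int_0^\infty t^{z-1}f(t)\,dt,
\end{equation}
where
\[
f(t)=\int_0^1\Tr_s\big(S(e^{-t\Delta_u}-P_u)\big)\,du .
\]
By \eqref{unif}, $f$ is continuous on $(0,\infty)$ and decays exponentially. By
hypothesis, it has a finite limit $f(0)$ at $0$. So \eqref{mellin} continues to
$\Re z>0$, and its right-hand side tends to $f(0)$ as $z\downarrow0$. Since
$\zeta_1-\zeta_0$ is holomorphic at $0$, we obtain
\begin{equation}\label{Tvar}
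\log\frac{\T(d_1)}{\T(d_0)}
=\lim_{t\to0}\int_0^1\Tr_s\big(Se^{-t\Delta_u}\big)\,du-\int_0^1\Tr_s(SP_u)\,du .
\end{equation}

On harmonic forms, the isomorphism $H(d_v)\to H(d_u)$ is
$J=P_ue^{(u-v)K}P_v$. Since $P\dot PP=0$,
\[
J^*J=P_v+2(u-v)P_vSP_v+O\big((u-v)^2\big).
\]
Taking determinants in each degree gives
$\frac{d}{du}\log|e^{uK}\mu|=\Tr_s(SP_u)$. Integrate this over $[0,1]$ and add
it to \eqref{Tvar}.
\end{proof}

\section{The Heat Supertrace in Small Time}\label{slocal}
We return to the family of Theorem \ref{split}. We write $D=D_1$ and
$\Delta=\Delta_1$ for the usual operators on the closed manifold $M$.

\subsection{Transmission across $Y$}
Put
\[
\tau_u=\frac{2u}{1+u^2},\qquad\rho_u=\frac{1-u^2}{1+u^2},
\]
so that $1-\rho_u=u\tau_u$ and $\tau_u=u(1+\rho_u)$.

\begin{lem}\label{trans}
For $u\in[0,1]$ and $t\in(0,1]$,
\[
\big\|\Pi_1\big(e^{-t\Delta_u}-\tau_ue^{-t\Delta}\big)\Pi_2\big\|_1\le C\sqrt t .
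\]
\end{lem}

\begin{proof}
The operator $\widehat D_u=D_u-(1-u)(\p+\p^*)$ is self-adjoint. Suppose that
$\eta$ is smooth on each $M_i$ and that
\begin{equation}\label{bc}
\gamma\eta_2=u\,\gamma\eta_1,\qquad\nu\eta_1=u\,\nu\eta_2 .
\end{equation}
By \eqref{du} and \eqref{green}, $\eta$ lies in $\Dom d_u\cap\Dom d_u^*$, and
$\widehat D_u\eta=(d+\delta)\eta$.

Let $\omega(0)$ be smooth and supported in the interior of $M_2$. Put
$\omega(\xi)=e^{i\xi D}\omega(0)$ for $|\xi|<a$. This form is smooth on $M$. By
finite propagation speed, its part $\omega_1(\xi)$ is supported in
$[-|\xi|,0]\times Y$. So we may define
\[
\eta(\xi)=\big(\tau_u\,\omega_1(\xi),\ \omega_2(\xi)-\rho_u\,\sigma\omega_1(\xi)\big).
\]
Since $\gamma\sigma=\gamma$ and $\nu\sigma=-\nu$, its boundary values are
\[
\gamma\eta_1=\tau_u\gamma\omega,\quad\gamma\eta_2=(1-\rho_u)\gamma\omega,\quad
\nu\eta_1=\tau_u\nu\omega,\quad\nu\eta_2=(1+\rho_u)\nu\omega .
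\]
They satisfy \eqref{bc}. As $\sigma$ commutes with $d+\delta$, we get
$\p_\xi\eta=i\widehat D_u\eta$. Also $\eta(0)=\omega(0)$, so
$\eta(\xi)=e^{i\xi\widehat D_u}\omega(0)$. By density,
\[
\Pi_1e^{i\xi\widehat D_u}\Pi_2=\tau_u\,\Pi_1e^{i\xi D}\Pi_2\qquad(|\xi|<a).
\]
Duhamel's formula gives
$\|e^{i\xi D_u}-e^{i\xi\widehat D_u}\|_1\le|\xi|\,\|\p+\p^*\|_1$. Therefore
\begin{equation}\label{wave}
\big\|\Pi_1\big(e^{i\xi D_u}-\tau_ue^{i\xi D}\big)\Pi_2\big\|_1\le C|\xi|
\qquad(|\xi|<a).
\end{equation}

Let $k_t(\xi)=(4\pi t)^{-1/2}e^{-\xi^2/4t}$, and fix $\psi\in C_c^\infty(-a,a)$
equal to $1$ near $0$. Then
\[
e^{-tx^2}=\int\psi(\xi)k_t(\xi)e^{i\xi x}\,d\xi+r_t(x),
\]
where $r_t$ is the Fourier transform of $(1-\psi)k_t$. Substitute $x=D_u$ and
$x=D$. By \eqref{wave}, the integrals contribute at most
$C\int|\xi|k_t(\xi)\,d\xi=O(\sqrt t)$ to the norm in the lemma. The function
$(1-\psi)k_t$ and each of its derivatives is $O(t)$ in $L^1$, so
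$|r_t(x)|\le Ct(1+x^2)^{-n_0}$. By Theorem \ref{var}(1), $\|r_t(D_u)\|_1\le Ct$
for all $u\in[0,1]$.
\end{proof}

\subsection{The supertrace on the closed manifold}

\begin{lem}\label{closed}
We have $\displaystyle\lim_{t\to0}\Tr_s(Ke^{-t\Delta})=\tfrac12\chi(Y)\rank(F)$.
\end{lem}

\begin{proof}
The projection $Q=\Pi_2-P_{\rel}$ preserves $\Dom d_0$ and commutes with $d_0$.
Its range is an acyclic subcomplex, so it acts as zero on cohomology. Since
$KQ=0$, its conjugate is
\[
(1+K)Q(1-K)=\Pi_2-K-P_{\rel}(1-K).
\]
This operator commutes with $d_M$ and acts as zero on $H(M;F)$. By Lemma
\ref{lef},
\[
\Tr_s(Ke^{-t\Delta})=\Tr_s(\Pi_2e^{-t\Delta})
-\Tr_s\big(P_{\rel}(1-K)e^{-t\Delta}\big).
\]

As $P_{\rel}$ has finite rank and $KP_{\rel}=0$, the last supertrace tends to
\[
\Tr_s(P_{\rel})=\big(\chi(M_2)-\chi(Y)\big)\rank(F).
\]

Let $X$ be the double of $M_2$. The piece $M_2$ has neighborhoods in $M$ and in
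$X$ on which the metrics and the flat bundles agree. By locality of the heat
expansion, the reflection symmetry of $X$, and the McKean--Singer formula,
\[
\Tr_s(\Pi_2e^{-t\Delta})=\tfrac12\Tr_s(e^{-t\Delta_X})+o(1)
=\big(\chi(M_2)-\tfrac12\chi(Y)\big)\rank(F)+o(1).
\]
Subtracting the two limits proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Since $K=\Pi_2K\Pi_1$ is bounded, Lemma \ref{trans} gives
\[
\big|\Tr_s(Ke^{-t\Delta_u})-\tau_u\Tr_s(Ke^{-t\Delta})\big|\le C\sqrt t .
\]
Now apply Lemma \ref{closed}.
\end{proof}

\end{document}
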